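\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}_q}
\newcommand{\cZ}{\mathcal{Z}_q}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Packed solutions of the damped NLKG equation]
{A short proof of the convergence rates for packed solutions of the damped
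Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L71 (primary), 35B40, 37K40}

\begin{abstract}
Let $\alpha>0$, $2\le N\le 5$, and let $p>2$ be energy subcritical. Suppose that
a solution of
\[ \partial_{tt}u+2\alpha\partial_t u-\Delta u+u-|u|^{p-1}u=0
\quad\text{on}\ \ [0,\infty)\times\RR^N \]
approaches translates of a bound state along a sequence of times. C\^ote and Yuan
proved that it converges exponentially if the bound state is non-degenerate, that it
converges at rate $O(t^{-1})$ if the bound state is degenerate of degree one, and
that the rate $t^{-1}$ is attained.

We give a short proof of these three theorems, for the same range of parameters,
without modulation and without any modified energy. The main point is to apply an
elementary gradient inequality to time averages of the solution.
\end{abstract}

\maketitle

\section{Introduction}

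\subsection{Setting of the problem}
This paper concerns the damped Klein-Gordon equation
\begin{equation}\label{DKG}
\partial_{tt}u+2\alpha\partial_t u-\Delta u+u-f(u)=0,
\qquad (t,x)\in[0,\infty)\times\RR^N,
\end{equation}
with $f(u)=|u|^{p-1}u$. Throughout, $\alpha>0$, $2\le N\le5$, $p>2$, and
$p<\frac{N+2}{N-2}$ if $N\ge3$. We write $\vec u=(u,\partial_tu)$,
$\cH=H^1\times L^2$ and
\[
\cW(u)=\int_{\RR^N}\Big\{\frac{|\nabla u|^2+u^2}{2}-\frac{|u|^{p+1}}{p+1}\Big\}\dd x,
\qquad E(\vec u)=\cW(u)+\frac12\|\partial_tu\|_{L^2}^2 .
\]

We take the Cauchy theory from \cite[Theorem~2.3]{BRS}. Data in $\cH$ generate a
maximal solution $\vec u\in C([0,T_{\max}),\cH)$, and $T_{\max}$ is bounded below
in terms of the norm of the data. On compact subintervals of $[0,T_{\max})$ the
solution depends continuously on the data, and
\begin{equation}\label{energy}
E(\vec u(t_1))-E(\vec u(t_2))=2\alpha\int_{t_1}^{t_2}\|\partial_tu(t)\|_{L^2}^2\dd t .
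\end{equation}
A \emph{bound state} is a nonzero solution $q\in H^1$ of $-\Delta q+q-f(q)=0$.
Such a function is $C^2$, and its derivatives of order at most two decay
exponentially (by \cite[Theorem~8.1.1]{Ca} and interior Schauder estimates).

Bound states govern the large time behavior of \eqref{DKG}. Under restrictions on
$N$ and $p$, Feireisl \cite{F} and Li--Zhao \cite{LZ} decomposed bounded solutions
into sums of bound states along sequences of times. Burq--Raugel--Schlag \cite{BRS}
showed that global radial solutions converge. C\^ote--Martel--Yuan \cite{CMY}
described all global solutions in dimension one. Without symmetry and for $N\ge2$,
the case of a single, possibly excited, bound state was studied by C\^ote and Yuan
\cite{CY}. Our purpose is to give a simpler proof of their results.

\subsection{Main results}
The definitions and statements of this subsection are due to C\^ote and Yuan
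\cite{CY}.

\begin{definition}
A maximal solution $\vec u$ of \eqref{DKG} is \emph{packed}, with \emph{cluster
point} $\vec U\in\cH$, if $\|\vec u(t_n)-\vec U(\cdot-y_n)\|_{\cH}\to0$ for some
$t_n\to T_{\max}$ and $y_n\in\RR^N$.
\end{definition}

\begin{proposition}\label{prop:cluster}
A packed solution is global. Each of its cluster points has the form $(q,0)$, with
$q$ a bound state or $q=0$, and $E(\vec u(t))$ decreases to $\cW(q)$ as
$t\to\infty$.
\end{proposition}

For a bound state $q$, set
\[
\cL=-\Delta+1-f'(q),\qquad
\cZ=\Span\{\partial_{x_i}q,\ x_i\partial_{x_j}q-x_j\partial_{x_i}q : 1\le i,j\le N\}.
\]
Invariance under translations and rotations gives $\cZ\subset\ker\cL$.

\begin{definition}\label{def:states}
A bound state $q$ is \emph{non-degenerate} if $\ker\cL=\cZ$. It is a
\emph{degree-1 excited state} if, for some $\phi\in H^1$,
\[
\ker\cL=\cZ\oplus\Span\{\phi\}\quad\text{and}\quad \cW'''(q)(\phi,\phi,\phi)\ne0 .
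\]
\end{definition}

In both cases, convergence along a sequence of times improves to convergence with
a rate.

\begin{theorem}\label{thm:1}
If a packed solution $\vec u$ has a cluster point $(q,0)$ with $q$ non-degenerate,
then there are $C,\mu>0$ and $z_\infty\in\RR^N$ such that
\[
\|u(t)-q(\cdot-z_\infty)\|_{H^1}+\|\partial_tu(t)\|_{L^2}\le Ce^{-\mu t}
\quad\text{for all } t\ge0 .
\]
\end{theorem}

\begin{theorem}\label{thm:2}
If a packed solution $\vec u$ has a cluster point $(q,0)$ with $q$ a degree-1
excited state, then there are $C>0$ and $z_\infty\in\RR^N$ such that
\[
\|u(t)-q(\cdot-z_\infty)\|_{H^1}+\|\partial_tu(t)\|_{L^2}\le Ct^{-1}
\quad\text{for all } t>0 .
\]
\end{theorem}

The second rate cannot be improved.

\begin{theorem}\label{thm:3}
For every degree-1 excited state $q$, there is a solution
$\vec u\in C([0,\infty),\cH)$ of \eqref{DKG} such that
\[
t\,\big(\|u(t)-q\|_{H^1}+\|\partial_tu(t)\|_{L^2}\big)
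\]
has a finite positive limit as $t\to\infty$.
\end{theorem}

\subsection{Comments}
The proof in \cite{CY} modulates the translations, the rotations, the degenerate
direction and the three corresponding velocities. It then combines a modified
energy with further Lyapunov quantities in several bootstrap arguments.

Here Theorems \ref{thm:1} and \ref{thm:2} are proved together, from two estimates.
The first is the gradient inequality
\[ |\cW(u)-\cW(q)|\lesssim\|\cW'(u)\|_{H^{-1}}^{m/(m-1)} \]
near $q$, with $m=2$ or $m=3$, which follows from Taylor's formula
(Lemma~\ref{le:grad}). The second says that if a solution near $q$ loses energy of
order $d^2$ during a unit of time, then its time average $\bar u$ satisfies
$\cW'(\bar u)=O(d)$ and $E(\vec u)=\cW(\bar u)+O(d^2)$ (Lemma~\ref{le:average}).
Together they give a difference inequality for the energy itself. The same
inequality controls the infinite dimensional part of the solution in
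Theorem~\ref{thm:3}, which leaves only finitely many scalar equations.

The use of gradient inequalities to prove convergence goes back to {\L}ojasiewicz
and to Simon \cite{S}. For non-analytic functionals see Chill \cite{Ch}; the case
$m=2$ is an instance of the Morse--Bott inequality, see also \cite{FM}. Haraux and
Jendoubi \cite{HJ} treated damped waves by adding a small multiple of
$(\cW'(u),\partial_tu)_{H^{-1}}$ to the energy. The derivative of this correction
contains $\int f'(u)\,\partial_tu\,(1-\Delta)^{-1}\partial_tu$, which Sobolev
embedding does not control when $N=3$ and $4<p<5$. Gradient inequalities were
applied to damped Klein-Gordon equations in \cite{LZ2} (cubic nonlinearity, with a
potential) and in \cite{BRS2} (radial solutions, with time dependent damping). In
\cite{BRS2} the range $4<p<5$ has a separate proof, based on averaged quantities,
Strichartz estimates and an observability inequality. Lemma~\ref{le:average} takes
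the place of the corrected energy. Its proof consists of two integrations by parts
in time, and it is the same for all $N$ and $p$.

Several other ideas are borrowed. Comparing the energy with its loss over a unit
interval is Nakao's method \cite{Na}, and testing an equation against the solution
minus its mean is the device behind Caccioppoli's inequality. The cancellation in
Lemma~\ref{le:spec}(iii) was observed in \cite{CY}. In Section~\ref{sec:4}, the
first order variables and the shooting argument are adapted from \cite{CY}, see
also \cite{CMM}. Slow solutions driven by the first nonzero Taylor term on the
kernel already appear in Adams--Simon \cite{AS}.

Apart from the Cauchy theory and the decay of bound states recalled above, we use
without proof only textbook results, such as the Fredholm alternative, Weyl's
theorem on the essential spectrum and Brouwer's theorem.

\section{Preliminaries}

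\subsection{Proof of Proposition~\ref{prop:cluster}}
This is LaSalle's argument. As $\vec u(t_n)$ is bounded in $\cH$, the difference
$T_{\max}-t_n$ is bounded below by a positive constant, so $T_{\max}=\infty$. The
energy is nonincreasing and tends to $E(\vec U)$ along $t_n$, hence as
$t\to\infty$. At time $s$, the solution with data $\vec U$ is the limit of
$\vec u(t_n+s,\cdot+y_n)$. Its energy is therefore constant, and it is stationary
by \eqref{energy}. \qed

\subsection{Notation}
From now on $q$ is a fixed bound state of one of the two types in
Definition~\ref{def:states}. We set $\vec q=(q,0)$ and
\[
m=2\ \text{ if $q$ is non-degenerate},\qquad
m=3\ \text{ if $q$ is a degree-1 excited state}.
\]
We write $\|\cdot\|$ for the $H^1$ norm, and $\langle\cdot,\cdot\rangle$ for both
the $L^2$ scalar product and the duality between $H^{-1}$ and $H^1$. Let
\[
B=\{u\in H^1:\|u-q\|\le r\},\qquad \cU=\{\vec u\in\cH:\|\vec u-\vec q\|_{\cH}\le r\}.
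\]
The radius $0<r<\min(1,\|q\|)$ will be decreased finitely many times. The constants
$c,C>0$ and those implicit in $\lesssim$ and $O$ depend only on $N,p,\alpha,q$. In
particular, they do not change when $r$ is decreased.

Since $p>2$ and $H^1\subset L^{p+1}$, the functional $\cW$ is of class $C^3$ on
$H^1$. Equation \eqref{DKG} reads
\begin{equation}\label{abstract}
\partial_{tt}u+2\alpha\partial_tu+\cW'(u)=0,
\end{equation}
each term being continuous in time with values in $H^{-1}$. With $\cT=\cW'''(q)$,
Taylor's formula gives, as $\|v\|\to0$,
\begin{align}
\cW(q+v)&=\cW(q)+\tfrac12\langle\cL v,v\rangle+O(\|v\|^3),\label{tay0}\\
\cW'(q+v)&=\cL v+\tfrac12\cT(v,v,\cdot)+o(\|v\|^2)\quad\text{in }H^{-1}.\label{tay1}
\end{align}
Thus $|E(\vec u)-\cW(q)|\le C\|\vec u-\vec q\|_{\cH}^2\le1$ on $\cU$, for $r$ small.
As $f'(q)$ is bounded and $\cW''$ is continuous, we also have, for $r$ small,
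\begin{equation}\label{garding}
\|\cW''(u)\|_{H^1\to H^{-1}}\le C,\quad
\cW''(u)(h,h)\ge\tfrac12\|h\|^2-C\|h\|_{L^2}^2\qquad(u\in B,\ h\in H^1).
\end{equation}
In particular, if $\tilde q\in B$ is a translate of $q$, Taylor's formula at
$\tilde q$ yields
\begin{equation}\label{upgrade}
\|\vec u-(\tilde q,0)\|_{\cH}^2\le4\big(E(\vec u)-\cW(q)\big)+C\|u-\tilde q\|_{L^2}^2
\qquad(\vec u\in\cU).
\end{equation}

The isometries $g$ of $\RR^N$ act on $H^1$ by $u\mapsto u\circ g$. This action is
strongly continuous and preserves $\|\cdot\|$ and $\cW$. Every $\zeta\in\cZ$ has
the form $(Ax+b)\cdot\nabla q$ with $A$ antisymmetric, and belongs to $H^1$ by the
decay of $q$. The flow $(g_s)$ of the vector field $Ax+b$ consists of isometries,
and $q\circ g_s-q=\int_0^s\zeta\circ g_{s'}\dd s'$. Hence
\begin{equation}\label{orbit}
q\circ g_s=q+s\zeta+o(s)\quad\text{in }H^1\text{ as }s\to0 .
\end{equation}

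\subsection{The linearized operator}

\begin{lemma}\label{le:spec}
The eigenfunctions of $\cL$ with nonpositive eigenvalue span a finite dimensional
space, and the following hold.
\begin{enumerate}
\item \emph{Invertibility.} If $w$ is $H^1$-orthogonal to $\ker\cL$, then
$\|w\|\lesssim\|\cL w\|_{H^{-1}}$.
\item \emph{Coercivity.} If $w\in H^1$ is $L^2$-orthogonal to all eigenfunctions
with nonpositive eigenvalue, then $\|w\|^2\lesssim\langle\cL w,w\rangle$.
\item \emph{Cancellation.} If $\zeta\in\cZ$ and $\psi,\psi'\in\ker\cL$, then
$\cT(\zeta,\psi,\psi')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The potential $f'(q)$ is bounded and tends to $0$ at infinity. So
$\cL:H^1\to H^{-1}$ is a compact perturbation of an isomorphism, which gives (i).
By Weyl's theorem, the essential spectrum of $\cL$ on $L^2$ is $[1,\infty)$. This
gives the first assertion, and $\|w\|_{L^2}^2\lesssim\langle\cL w,w\rangle$ for $w$
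as in (ii). Since $\|w\|^2\le\langle\cL w,w\rangle+C\|w\|_{L^2}^2$, (ii) follows.

For (iii), take $g_s$ as in \eqref{orbit}. By invariance, $\psi\circ g_s$ lies in
the kernel of $\cW''(q\circ g_s)$, while $\psi'$ lies in that of $\cW''(q)$. Thus
\[ \big(\cW''(q\circ g_s)-\cW''(q)\big)(\psi\circ g_s,\psi')=0. \]
Divide by $s$ and let $s\to0$.
\end{proof}

Suppose that $m=3$. By (iii), adding an element of $\cZ$ to $\phi$ does not change
$\cT(\phi,\phi,\phi)$. After doing so and multiplying by a nonzero real number, we
may assume that
\[
\phi\text{ is $L^2$-orthogonal to }\cZ,\qquad
\cT(\phi,\phi,\phi)=4\alpha\|\phi\|_{L^2}^2 .
\]
For $k\in a\phi+\cZ$ and $\psi\in\ker\cL$, (iii) now gives
$\cT(k,k,\psi)=4\alpha a^2\langle\phi,\psi\rangle$. So if $v=k+w$ with
$\|w\|\lesssim\|v\|$, we deduce from \eqref{tay1} that, for each fixed
$\psi\in\ker\cL$,
\begin{equation}\label{kernel}
\langle\cW'(q+v),\psi\rangle
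=2\alpha a^2\langle\phi,\psi\rangle+O(\|v\|\,\|w\|)+o(\|v\|^2).
\end{equation}

\subsection{Gradient inequality around a bound state}

\begin{lemma}\label{le:grad}
If $r$ is small enough, then for all $u\in B$,
\[ |\cW(u)-\cW(q)|\lesssim\|\cW'(u)\|_{H^{-1}}^{m/(m-1)}. \]
\end{lemma}

\begin{proof}
The function $g\mapsto(u,q\circ g)_{H^1}$ is continuous on the isometry group, is
positive at the identity, and tends to $0$ as $|g(0)|\to\infty$. It therefore
attains its maximum at some $g_*$. Replacing $u$ by $u\circ g_*^{-1}$ changes
neither side of the inequality and does not increase $\|u-q\|$, so we may assume
that $g_*$ is the identity. Then \eqref{orbit} gives $(u,\zeta)_{H^1}=0$ for all
$\zeta\in\cZ$. Also $(q,\zeta)_{H^1}=0$, because $\|q\circ g_s\|$ is constant.

Write $v=u-q=k+w$, with $k\in\ker\cL$ and $w$ orthogonal to $\ker\cL$ in $H^1$. We
have just seen that $v$, and hence $k$, is $H^1$-orthogonal to $\cZ$. Let
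$G=\|\cW'(u)\|_{H^{-1}}$, and note that $G\lesssim1$. By Lemma~\ref{le:spec}(i),
\eqref{tay1} and \eqref{tay0},
\begin{equation}\label{wG}
\|w\|\lesssim G+\|v\|^2,\qquad |\cW(u)-\cW(q)|\lesssim\|w\|^2+\|v\|^3 .
\end{equation}
If $m=2$, then $v=w$. For $r$ small we get $\|v\|\lesssim G$, and so
$|\cW(u)-\cW(q)|\lesssim G^2$.

If $m=3$, then $k$ lies on a fixed line complementary to $\cZ$ in $\ker\cL$, so
$k\in a\phi+\cZ$ with $\|k\|\lesssim|a|$. Using \eqref{kernel} with $\psi=\phi$, and
then \eqref{wG}, we find
\[
\|v\|^2\lesssim a^2+\|w\|^2\lesssim G+\|v\|\,\|w\|+o(\|v\|^2)\lesssim G+o(\|v\|^2).
\]
For $r$ small, this gives $\|v\|^2\lesssim G$. Now \eqref{wG} yields
$\|w\|\lesssim G$ and $|\cW(u)-\cW(q)|\lesssim G^{3/2}$.
\end{proof}

\subsection{Energy estimates}
The next lemma is the main step. The only property of $\cW$ that it uses is
\eqref{garding}.

\begin{lemma}[Time averages]\label{le:average}
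Let $\vec u$ be a solution that stays in $\cU$ on $[t,t+1]$, and let
$d=\big(\int_t^{t+1}\|\partial_tu(s)\|_{L^2}^2\dd s\big)^{1/2}$. Then there is
$\bar u\in B$ such that
\[
\|\cW'(\bar u)\|_{H^{-1}}\lesssim d\qquad\text{and}\qquad
|E(\vec u(t))-\cW(\bar u)|\lesssim d^2 .
\]
\end{lemma}

\begin{proof}
We may take $t=0$. All integrals below are in time, over $[0,1]$. The weight
$\chi(s)=6s(1-s)$ has integral $1$ and vanishes at both endpoints. Set
\[ \bar u=\int\chi u,\qquad h(s)=u(s)-\bar u . \]
Then $\bar u\in B$ by convexity, $\int\chi h=0$, and
$\|h(s)\|_{L^2}\le\int\|\partial_tu\|_{L^2}\le d$.

Test \eqref{abstract} against $\chi h$ and integrate by parts in time. This is
legitimate because $\partial_tu\in C(L^2)\cap C^1(H^{-1})$ and
$h\in C(H^1)\cap C^1(L^2)$. We get
\[
\int\chi\langle\cW'(u),h\rangle
=\int\chi\|\partial_tu\|_{L^2}^2+\int(\chi'-2\alpha\chi)\langle\partial_tu,h\rangle
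=O(d^2).
\]
On the other hand $\int\chi\langle\cW'(\bar u),h\rangle=0$, and \eqref{garding} on
the segment from $\bar u$ to $u(s)$ gives
$\langle\cW'(u)-\cW'(\bar u),h\rangle\ge\frac12\|h\|^2-Cd^2$. Therefore
\begin{equation}\label{cacc}
\int\chi\|h\|^2\lesssim d^2 .
\end{equation}

Next, multiply \eqref{abstract} by $\chi$ and integrate:
\[
\cW'(\bar u)=\int(\chi'-2\alpha\chi)\,\partial_tu-\int\chi\big(\cW'(u)-\cW'(\bar u)\big).
\]
The first term is $O(d)$ in $L^2$. The second is $O(\int\chi\|h\|)=O(d)$ in
$H^{-1}$, by \eqref{garding} and \eqref{cacc}. This proves the first estimate.

Finally, \eqref{energy} and Taylor's formula at $\bar u$ give, for $s\in[0,1]$,
\[
E(\vec u(0))=\cW(\bar u)+\langle\cW'(\bar u),h(s)\rangle
+O\big(\|h(s)\|^2+\|\partial_tu(s)\|_{L^2}^2+d^2\big).
\]
Integrate against $\chi$. The linear term disappears, and \eqref{cacc} gives the
second estimate.
\end{proof}

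For a solution $\vec u$, we set
\[
\cE(t)=E(\vec u(t))-\cW(q),\qquad\text{and}\qquad
\ell(t)=\cE(t)^{1/m}\ \text{ when }\cE(t)\ge0 .
\]

\begin{proposition}\label{prop:decay}
There is $\mu>0$ such that the following hold for every solution that stays in
$\cU$ on $[t_0,t_1]$ and satisfies $\cE(t_1)\ge0$.
\begin{enumerate}
\item \emph{Length.} We have
$\int_{t_0}^{t_1}\|\partial_tu(t)\|_{L^2}\dd t\lesssim\ell(t_0)$.
\item \emph{Decay.} We have
\[
\ell(t_1)\lesssim e^{-\mu(t_1-t_0)}\ \text{ if }m=2,\qquad
\ell(t_1)\lesssim\frac{\ell(t_0)}{1+(t_1-t_0)\ell(t_0)}\ \text{ if }m=3 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
On $[t_0,t_1]$, the function $\ell$ is nonincreasing with values in $[0,1]$. Let
$[t,t+1]\subset[t_0,t_1]$, and let $d$ and $\bar u$ be as in Lemma~\ref{le:average}.
By \eqref{energy}, $d\lesssim1$. Lemma~\ref{le:grad} applied to $\bar u$ gives
$\cE(t)\lesssim d^2+d^{m/(m-1)}\lesssim d^{m/(m-1)}$, that is,
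$\ell(t)^{m-1}\lesssim d$. Using \eqref{energy} again,
\[
2\alpha d^2=\ell(t)^m-\ell(t+1)^m\le m\,\ell(t)^{m-1}\big(\ell(t)-\ell(t+1)\big)
\lesssim d\,\big(\ell(t)-\ell(t+1)\big).
\]
We have shown that
\begin{equation}\label{key}
\ell(t)^{m-1}\lesssim d\lesssim\ell(t)-\ell(t+1).
\end{equation}

Proof of (i). Cut $[t_0,t_1]$ into unit intervals and one shorter interval. Each
unit interval contributes at most its own $d$, and these contributions telescope by
\eqref{key}. The shorter interval contributes at most
$(\cE(t_0)/2\alpha)^{1/2}\lesssim\ell(t_0)$.

Proof of (ii). If $m=2$, then \eqref{key} gives $\ell(t+1)\le e^{-\mu}\ell(t)$ for
some $\mu>0$, and we iterate. If $m=3$, we may assume that $\ell(t_1)>0$. Then
\[
\frac1{\ell(t+1)}-\frac1{\ell(t)}\ge\frac{\ell(t)-\ell(t+1)}{\ell(t)^2}\ge c .
\]
Since $\ell(t_0)\le1$, it follows that
$\ell(t_1)^{-1}\ge\ell(t_0)^{-1}+c\lfloor t_1-t_0\rfloor\gtrsim\ell(t_0)^{-1}+t_1-t_0$.
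\end{proof}

\section{Proof of Theorem~\ref{thm:1} and Theorem~\ref{thm:2}}

Let $\vec u$ be a packed solution with cluster point $\vec q$ along $(t_n,y_n)$. By
Proposition~\ref{prop:cluster}, it is global and $\cE(t)\ge0$ for all $t\ge0$.

\smallskip
\emph{Step 1. Trapping.}
Let $0<\delta<r$. After a translation in space, there is a time $T$ such that
$\|\vec u(T)-\vec q\|_{\cH}\le\delta$, and thus $\cE(T)\lesssim\delta^2$. If
$\vec u$ stays in $\cU$ on $[T,t]$, then \eqref{upgrade} and
Proposition~\ref{prop:decay}(i) give
\[
\|\vec u(t)-\vec q\|_{\cH}\lesssim\cE(T)^{1/2}+\|u(T)-q\|_{L^2}
+\int_T^t\|\partial_tu(s)\|_{L^2}\dd s\lesssim\delta^{2/m}.
\]
Fix $\delta$ so small that this forces $\|\vec u(t)-\vec q\|_{\cH}\le r/2$. By
continuity, $\vec u(t)\in\cU$ for all $t\ge T$.

\smallskip
\emph{Step 2. Conclusion.}
Proposition~\ref{prop:decay} now applies on every compact subinterval of
$[T,\infty)$. By (i), $u(t)$ has a limit $u_\infty$ in $L^2$, and
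\[ \|u(t)-u_\infty\|_{L^2}\lesssim\ell(t)\qquad(t\ge T). \]
In particular $q(\cdot-y_n)\to u_\infty$ in $L^2$, so $u_\infty\ne0$. The sequence
$(y_n)$ is bounded, since otherwise a subsequence of $q(\cdot-y_n)$ would tend
weakly to $0$. Along a subsequence, $y_n\to z_\infty$ and
$u(t_n)\to q(\cdot-z_\infty)$ in $H^1$. Hence $u_\infty=q(\cdot-z_\infty)\in B$, and
\eqref{upgrade} with $\tilde q=u_\infty$ gives
\[
\|\vec u(t)-(q(\cdot-z_\infty),0)\|_{\cH}\lesssim\cE(t)^{1/2}+\ell(t)\lesssim\ell(t)
\qquad(t\ge T).
\]
By (ii), $\ell(t)\lesssim e^{-\mu(t-T)}$ if $m=2$, and $\ell(t)\lesssim(t-T)^{-1}$ if
$m=3$. As $\vec u$ is bounded on $[0,T+1]$, both theorems follow. \qed

\section{Proof of Theorem~\ref{thm:3}}\label{sec:4}

Here $m=3$. For $T$ large, we construct a solution on $[T,\infty)$ such that
\begin{equation}\label{goal}
\vec u(t)=\vec q+t^{-1}(\phi,0)+o(t^{-1})\quad\text{in }\cH\text{ as }t\to\infty .
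\end{equation}
The solution $\vec u(\cdot+T)$ then proves the theorem. We shoot in the directions
of $\cZ$ as well as in the unstable directions, so that no modulation is needed.

\smallskip
\emph{Step 1. Decomposition.}
Let $\psi_1,\dots,\psi_M$ be an $L^2$-orthonormal family made of a basis
$(\psi_j)_{j\in J_0}$ of $\cZ$ and of eigenfunctions $(\psi_j)_{j\in J_-}$ spanning
the negative eigenspaces of $\cL$. Let also $\psi_0=\phi/\|\phi\|_{L^2}^2$. For
$0\le j\le M$, define $\nu_j\ge0$ and $\rho_j$ by
\[ \cL\psi_j=-\nu_j\rho_j\psi_j,\qquad\rho_j=\nu_j+2\alpha . \]
Thus $\nu_j>0$ exactly when $j\in J_-$. For a solution $u=q+v$, set
\[ a_j=\langle v,\psi_j\rangle,\qquad b_j=a_j+\dot a_j/\rho_j . \]
Then $|a_j-b_j|\lesssim\|\partial_tu\|_{L^2}$, and pairing \eqref{abstract} with
$\psi_j$ gives
\begin{equation}\label{ode}
\dot b_j=\nu_jb_j-\rho_j^{-1}\langle\cW'(q+v)-\cL v,\psi_j\rangle .
\end{equation}
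We use the $L^2$-orthogonal decomposition
\[
v=k+w,\qquad k=a_0\phi+\sum_{j\in J_0}a_j\psi_j,\qquad
w=\sum_{j\in J_-}a_j\psi_j+w_\perp .
\]

Let $\sigma_j=1$ for $j\in J_0$ and $\sigma_j=3/2$ for $j\in J_-$, and define
$\xi(t)\in\RR^M$ by $\xi_j=t^{\sigma_j}b_j$. For $\eta\in[-1,1]^M$, consider the
solution with data
\[
u(T)=q+T^{-1}\phi+\sum_{j=1}^MT^{-\sigma_j}\eta_j\psi_j,\qquad\partial_tu(T)=0 .
\]
It satisfies $b_0(T)=T^{-1}$, $\xi(T)=\eta$, and $\vec u(T)\in\cU$ for $T$ large.
Let $\tau(\eta)\in[T,\infty]$ be the supremum of the times up to which it exists and
\begin{equation}\label{boot}
\|\vec u(t)-\vec q\|_{\cH}\le r,\qquad\tfrac12\le t\,b_0(t)\le2,\qquad
|\xi(t)|_\infty\le1 .
\end{equation}
If $\tau(\eta)$ is finite, then the solution extends beyond $\tau(\eta)$, because it
is bounded, and \eqref{boot} holds at $\tau(\eta)$. In Steps 2 and 3 we consider
finite times $t\in[T,\tau(\eta)]$. All estimates are uniform in $T$ and $\eta$, and
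$o(\cdot)$ refers to $t\to\infty$.

\smallskip
\emph{Step 2. Bounds from the energy.}
Since $\langle\cL v(T),v(T)\rangle\le0$, \eqref{tay0} gives $\cE(T)\le CT^{-3}$. It
follows that $\cE(t)\le Ct^{-3}$: this is trivial if $\cE(t)\le0$, and otherwise it
is Proposition~\ref{prop:decay}(ii) on $[T,t]$. By \eqref{tay0} and
$\rho_ja_j=\rho_jb_j-\dot a_j$,
\[
2\cE=\langle\cL w_\perp,w_\perp\rangle+\|\partial_tu\|_{L^2}^2
-\sum_{j\in J_-}\frac{\nu_j}{\rho_j}(\rho_jb_j-\dot a_j)^2+O(\|v\|^3).
\]
Here $\nu_j/\rho_j<1$ and $\sum_{j\in J_-}\dot a_j^2\le\|\partial_tu\|_{L^2}^2$. So
Young's inequality and Lemma~\ref{le:spec}(ii) give
\[
2\cE\ge c\big(\|w_\perp\|^2+\|\partial_tu\|_{L^2}^2\big)-C\sum_{j\in J_-}b_j^2-C\|v\|^3 .
\]
Using \eqref{boot} and $|a_j|\lesssim|b_j|+\|\partial_tu\|_{L^2}$, we obtain
\[
\|w\|^2+\|\partial_tu\|_{L^2}^2\lesssim t^{-3}+\|v\|^3,\qquad
\|k\|\lesssim t^{-1}+\|\partial_tu\|_{L^2}.
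\]
In particular $\|v\|^2\lesssim t^{-2}+r\|v\|^2$. Decreasing $r$ one last time, we
conclude that
\begin{equation}\label{size}
\|v\|\lesssim t^{-1},\qquad\|w\|+\|\partial_tu\|_{L^2}\lesssim t^{-3/2}.
\end{equation}
For $T$ large, the first inequality in \eqref{boot} is therefore strict.

\smallskip
\emph{Step 3. The scalar equations.}
By \eqref{size}, $a_0=b_0+O(t^{-3/2})$. In \eqref{ode}, use \eqref{kernel} when
$\nu_j=0$ and \eqref{tay1} when $\nu_j>0$. With \eqref{size}, this gives
\begin{equation}\label{system}
\begin{aligned}
\dot b_0&=-b_0^2+o(t^{-2}),\\
\dot b_j&=o(t^{-2})&&(j\in J_0),\\
\dot b_j&=\nu_jb_j+O(t^{-2})&&(j\in J_-).
\end{aligned}
\end{equation}
As $b_0\ge1/(2t)$, the first line says that $\frac{\mathrm d}{\mathrm dt}b_0^{-1}=1+o(1)$.
For $T$ large we get $|b_0^{-1}-t|\le(t-T)/4$, so both bounds on $t\,b_0$ in
\eqref{boot} are strict. The other two lines give
\[
t\,\dot\xi_j=\xi_j+o(1)\quad(j\in J_0),\qquad
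\dot\xi_j=\nu_j\xi_j+O(t^{-1/2})\quad(j\in J_-).
\]
Hence, for $T$ large and from now on fixed,
\begin{equation}\label{exit}
\xi_j(t)\,\dot\xi_j(t)>0\quad\text{whenever }|\xi_j(t)|=1 .
\end{equation}

\smallskip
\emph{Step 4. Choice of $\eta$ and conclusion.}
Suppose that $\tau(\eta)<\infty$ for all $\eta\in[-1,1]^M$. Only the last condition
in \eqref{boot} can be saturated, so $|\xi(\tau(\eta))|_\infty=1$. By \eqref{exit},
$|\xi|_\infty<1$ on $[T,\tau(\eta))$, and $|\xi|_\infty>1$ just after $\tau(\eta)$.
Together with continuous dependence on the data, these two facts show that $\tau$
is lower and upper semicontinuous, respectively. The first one also shows that
$\tau(\eta)=T$ when $|\eta|_\infty=1$. So $\eta\mapsto\xi(\tau(\eta))$ is a
continuous retraction of the cube $[-1,1]^M$ onto its boundary, which Brouwer's
theorem forbids.

Thus $\tau(\eta)=\infty$ for some $\eta$. For this solution,
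$\frac{\mathrm d}{\mathrm dt}b_0^{-1}\to1$ gives $t\,b_0\to1$. For $j\in J_0$ we have
$b_j\to0$ by \eqref{boot}, and integrating \eqref{system} from $t$ to $\infty$ gives
$b_j=o(t^{-1})$. In view of \eqref{size}, it follows that
$k=t^{-1}\phi+o(t^{-1})$, while $w$ and $\partial_tu$ are $O(t^{-3/2})$. This is
\eqref{goal}. \qed

\begin{thebibliography}{99}

\bibitem{AS} D.~Adams and L.~Simon, \emph{Rates of asymptotic convergence near
isolated singularities of geometric extrema}, Indiana Univ. Math. J. \textbf{37}
(1988), 225--254.

\bibitem{BRS} N.~Burq, G.~Raugel and W.~Schlag, \emph{Long time dynamics for damped
Klein-Gordon equations}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017),
1447--1498; arXiv:1505.05981.

\bibitem{BRS2} N.~Burq, G.~Raugel and W.~Schlag, \emph{Long time dynamics for weakly
damped nonlinear Klein-Gordon equations}, arXiv:1801.06735.

\bibitem{Ca} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture
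Notes in Mathematics \textbf{10}, Amer. Math. Soc., 2003.

\bibitem{Ch} R.~Chill, \emph{On the {\L}ojasiewicz--Simon gradient inequality},
J. Funct. Anal. \textbf{201} (2003), 572--601.

\bibitem{CMM} R.~C\^ote, Y.~Martel and F.~Merle, \emph{Construction of multi-soliton
solutions for the $L^2$-supercritical gKdV and NLS equations}, Rev. Mat. Iberoam.
\textbf{27} (2011), 273--302.

\bibitem{CMY} R.~C\^ote, Y.~Martel and X.~Yuan, \emph{Long-time asymptotics of the
one-dimensional damped nonlinear Klein-Gordon equation}, Arch. Ration. Mech. Anal.
\textbf{239} (2021), 1837--1874.

\bibitem{CY} R.~C\^ote and X.~Yuan, \emph{Asymptotics of solutions with a compactness
property for the nonlinear damped Klein-Gordon equation}, Nonlinear Anal.
\textbf{218} (2022); arXiv:2102.11178.

\bibitem{FM} P.~M.~N.~Feehan and M.~Maridakis, \emph{{\L}ojasiewicz--Simon gradient
inequalities for analytic and Morse--Bott functions on Banach spaces},
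arXiv:1510.03817.

\bibitem{F} E.~Feireisl, \emph{Finite energy travelling waves for nonlinear damped
wave equations}, Quart. Appl. Math. \textbf{56} (1998), 55--70.

\bibitem{HJ} A.~Haraux and M.~A.~Jendoubi, \emph{Convergence of bounded weak solutions
of the wave equation with dissipation and analytic nonlinearity}, Calc. Var. Partial
Differential Equations \textbf{9} (1999), 95--124.

\bibitem{LZ} Z.~Li and L.~Zhao, \emph{Asymptotic decomposition for nonlinear damped
Klein-Gordon equations}, J. Math. Study \textbf{53} (2020), 329--352.

\bibitem{LZ2} Z.~Li and L.~Zhao, \emph{Long time behaviors for 3D cubic damped
Klein-Gordon equations in inhomogeneous mediums}, arXiv:1512.02755.

\bibitem{Na} M.~Nakao, \emph{A difference inequality and its application to nonlinear
evolution equations}, J. Math. Soc. Japan \textbf{30} (1978), 747--762.

\bibitem{S} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations,
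with applications to geometric problems}, Ann. of Math. \textbf{118} (1983),
525--571.

\end{thebibliography}

\end{document}
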